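\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\trace}{trace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obser}[thm]{Observation}

\title{The subrank of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Matrix multiplication tensor, subrank, border subrank, Kempf--Ness scaling, Ruzsa--Szemer\'edi graphs}
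\subjclass[2020]{15A69; 68Q17, 14L24, 05C35}

\begin{document}

\begin{abstract}
We determine the subrank of the complex matrix multiplication tensor $\langle a,b,c\rangle$ up to an additive constant depending only on $a$, and exactly in infinitely many formats for each $a$. For square matrices we prove the upper bound $n(n+1)/2$, where the best earlier bound was the border subrank $\lceil 3n^2/4\rceil$. The subranks of $3\times 3$ and $4\times 4$ matrix multiplication are $6$ and $9$.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $a,b,c$, the matrix multiplication tensor $\langle a,b,c\rangle$ is the trilinear form $\trace(ABC)$ on complex matrices $A,B,C$ of sizes $a\times b$, $b\times c$ and $c\times a$. Its \emph{subrank} $\Q(a,b,c)$ is the largest $r$ for which there are matrices $A_i,B_i,C_i$ of these sizes, $1\le i\le r$, with
\begin{equation}\label{eq: diagonal}
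 \trace(A_iB_kC_\ell)=\begin{cases}1&\text{if } i=k=\ell,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is the number of independent scalar multiplications that can be extracted from one matrix product by linear operations. If \eqref{eq: diagonal} is only required to hold in a limit, one obtains the \emph{border subrank} $\uQ(a,b,c)\geq \Q(a,b,c)$.

Both notions go back to Strassen's work on the exponent of matrix multiplication \cite{Str}. The border subrank is known. Strassen's construction and the upper bound of Kopparty, Moshkovitz and Zuiddam \cite{KMZ} give, for $a\le b\le c$,
\begin{equation}\label{eq: border}
 \uQ(a,b,c)=ab-\left\lfloor \tfrac14\max(a+b-c,0)^2\right\rfloor ,
\end{equation}
so $\uQ(n,n,n)=\lceil 3n^2/4\rceil$. The value of the subrank has remained open. B\"urgisser \cite{Bur} showed that $\Q(2,2,2)=2$, but to our knowledge \eqref{eq: border} is the best general upper bound in the literature. The difficulty is that slice rank, geometric rank and $G$-stable rank are all monotone under degeneration (see e.g.\ \cite{CGZ}), so none of them can distinguish $\Q$ from $\uQ$.

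Much more is known when the matrices in \eqref{eq: diagonal} are required to be matrix units. Solutions are then tripartite graphs in which every edge lies in exactly one triangle, and one arrives at the problem of Ruzsa and Szemer\'edi \cite{RS}; see \cite{AB} for this dictionary. Their construction gives $\Q(n,n,n)\ge n^{2-o(1)}$. When $a$ is small, the question concerns graphs that decompose into $a$ induced matchings. For those, Fox, Huang and Sudakov \cite{FHS} proved a sharp bound, attained by Kneser graphs. The basic fact is that the degrees of the two ends of an edge add up to at most $a+1$.

We extend this degree argument to arbitrary matrices. Define
\begin{equation}\label{eq: L}
 L_j(b,c):=\frac{j(j+1)\,b+(a-j)(a-j+1)\,c}{a+1},\qquad L(a,b,c):=\min_{0\le j\le a}L_j(b,c).
\end{equation}
Our main result (Thm.~\ref{thm: main}) is that
\[
 L(a,b,c)-a\,2^{a-1}\ \le\ \Q(a,b,c)\ \le\ L(a,b,c),
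\]
with equality on the right for an explicit infinite set of pairs $(b,c)$ for each $a$.

A space of matrices has no vertices, so we replace degrees by Hermitian forms and use the symmetries of the tensor to choose coordinates in which these forms can be averaged. This step follows the norm minimization of Kempf and Ness \cite{KN}. Scaling has been used to prove dimension bounds before, for instance in \cite{DGOS}.

In Section 2, we show that a solution of \eqref{eq: diagonal} can be moved to a balanced position (Prop.~\ref{prop: balanced}).

In Section 3, we bound the degrees of the singular vectors of a single matrix $B_i$ (Prop.~\ref{prop: local}). This is where the exactness of \eqref{eq: diagonal} is essential.

In Section 4, we deduce the upper bound (Thm.~\ref{thm: upper}). In particular $\Q(n,n,n)\le n(n+1)/2$, and the subrank is smaller than the border subrank for every $n\ge2$ (Cor.~\ref{cor: square}).

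In Section 5, we prove the lower bound and work out examples, including all formats with $a=2$ and the square formats with $n\le4$. We do not determine the order of growth of $\Q(n,n,n)$: whether it is $o(n^2)$ remains open.

\subsection*{Notation}
A solution $(A_i,B_i,C_i)_{i=1,\dots,r}$ of \eqref{eq: diagonal} is called a \emph{diagonal system} of size $r$. In a diagonal system each of the three families is linearly independent. We write $\calA$ for the span of the $A_i$ and $\calC$ for the span of the $C_i$.

The conjugate transpose of a matrix $M$ is $M^*$, its Frobenius norm is $\|M\|$ and its operator norm is $\|M\|_{\op}$. Orthogonality of matrices refers to the Frobenius inner product. For Hermitian matrices, $M\preceq N$ means that $N-M$ is positive semidefinite. The orthogonal projection onto a subspace $U$ is $P_U$.

Choose orthonormal bases $\hat A_1,\dots,\hat A_r$ of $\calA$ and $\hat C_1,\dots,\hat C_r$ of $\calC$, and put
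\[
 D:=\sum_k\hat A_k^*\hat A_k,\qquad D':=\sum_k\hat C_k\hat C_k^*.
\]
These positive semidefinite matrices, of sizes $b$ and $c$, do not depend on the bases. The \emph{degrees} of unit vectors $y\in\bbC^b$ and $z\in\bbC^c$ are
\[
 d(y):=y^*Dy=\sum_k\|\hat A_ky\|^2,\qquad d'(z):=z^*D'z=\sum_k\|\hat C_k^*z\|^2 .
\]
For a system of matrix units, $D$ and $D'$ are diagonal and count the triangles through each vertex.

\section{Balanced diagonal systems}

In a graph, the degree of a vertex counts the edges that contain it. The aim of this section is to obtain a substitute for this identity, in which the edges are the matrices $B_i$.

Fix a real number $p>0$. For a nonzero $b\times c$ matrix $B$, take a singular value decomposition
\begin{equation}\label{eq: svd}
 B=\sum_{m=1}^{\rho}\sigma_m\,y_mz_m^*,\qquad \sigma_1\ge\dots\ge\sigma_\rho>0,
\end{equation}
where $(y_m)$ and $(z_m)$ are orthonormal families. Define
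\begin{equation}\label{eq: weights}
 |B|_p:=\Big(\sum_m\sigma_m^p\Big)^{1/p},\qquad s_m:=\frac{\sigma_m^p}{|B|_p^p}.
\end{equation}
The weights $s_m$ are non-increasing and add up to $1$, and $|B|_p\ge\|B\|_{\op}$. We will take $p$ small; no triangle inequality for $|\cdot|_p$ is needed.

Given a diagonal system, let $y_{im},z_{im},s_{im}$ be these data for $B_i$, and put
\[
 R:=\sum_{i,m}s_{im}\,y_{im}y_{im}^*,\qquad R':=\sum_{i,m}s_{im}\,z_{im}z_{im}^* .
\]
For $\eps>0$, we call the system \emph{$(p,\eps)$-balanced} if $R\preceq D+\eps I$ and $R'\preceq D'+\eps I$.

The group $GL_b\times GL_c$ acts on diagonal systems of size $r$ by
\[
 (g,h)\cdot(A_i,B_i,C_i)=(A_ig^{-1},\ gB_ih^{-1},\ hC_i).
\]
Let $G_A$ and $G_C$ be the Gram determinants of $A_1,\dots,A_r$ and of $C_1,\dots,C_r$. We will find a balanced system by nearly minimizing, along an orbit, the function
\[
 \Phi:=\log G_A+\log G_C+2\sum_{i=1}^r\log|B_i|_p .
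\]

\begin{lemma}\label{lemma: bounded}
Every diagonal system of size $r$ satisfies $\Phi\ge-2r\log r$.
\end{lemma}
\begin{proof}
Let $B=\sum_iB_i/\|B_i\|_{\op}$, so $\|B\|_{\op}\le r$. Consider the bilinear form $(A,C)\mapsto\trace(ABC)$ on $\calA\times\calC$. Since $|\trace(ABC)|\le r\|A\|\|C\|$, its matrix in orthonormal bases has determinant of absolute value at most $r^r$. In the bases $(A_i)$ and $(C_i)$, its matrix is diagonal with entries $\|B_i\|_{\op}^{-1}$. The two changes of basis have determinants of absolute value $G_A^{1/2}$ and $G_C^{1/2}$. Hence
\[
 \prod_i\|B_i\|_{\op}^{-2}\le r^{2r}G_AG_C ,
\]
and the claim follows from $|B_i|_p\ge\|B_i\|_{\op}$.
\end{proof}

\begin{lemma}\label{lemma: derivative}
Fix a diagonal system and a Hermitian matrix $H$ of the appropriate size. Under the action of $(e^{\tau H},I)$, the function $\Phi$ is differentiable in the real parameter $\tau$, with derivative $2\trace((R-D)H)$ at $\tau=0$. Under the action of $(I,e^{\tau H})$, the derivative at $\tau=0$ is $2\trace((D'-R')H)$.
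\end{lemma}
\begin{proof}
Consider $(e^{\tau H},I)$, which does not change $G_C$. Replacing the basis $(A_k)$ by $(\hat A_k)$ changes $\log G_A$ by a constant independent of $\tau$. The Gram matrix of the $\hat A_ke^{-\tau H}$ is the identity at $\tau=0$. So the derivative of $\log G_A$ is
\[
 \frac{d}{d\tau}\Big|_{0}\sum_k\|\hat A_ke^{-\tau H}\|^2=-2\trace(DH).
\]
For $B$ as in \eqref{eq: svd}, the squares of the nonzero singular values of $e^{\tau H}B$ are the eigenvalues of the positive definite $\rho\times\rho$ matrix
\[
 M(\tau)=\big(\sigma_m\sigma_{m'}\,y_m^*e^{2\tau H}y_{m'}\big)_{m,m'} .
\]
Therefore $|e^{\tau H}B|_p^p=\trace M(\tau)^{p/2}$ is smooth in $\tau$. Its derivative at $0$ is
\[
 \tfrac p2\trace\big(M(0)^{p/2-1}M'(0)\big)=p\sum_m\sigma_m^p\,y_m^*Hy_m .
\]
Thus $2\log|e^{\tau H}B|_p$ has derivative $2\sum_ms_m\,y_m^*Hy_m$, and summing over the $B_i$ gives $2\trace(RH)$.

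The element $(I,e^{\tau H})$ sends $C_i^*$ to $C_i^*e^{\tau H}$ and $B_i^*$ to $e^{-\tau H}B_i^*$. The same computation then gives the second formula.
\end{proof}

The infimum of $\Phi$ on an orbit need not be attained. We add a small penalty, as in Ekeland's variational principle \cite{Eke}.

\begin{prop}\label{prop: balanced}
For all $p,\eps>0$, the orbit of any diagonal system contains a $(p,\eps)$-balanced system.
\end{prop}
\begin{proof}
For an invertible matrix $g$, let $N(g)=\log\max(\|g\|_{\op},\|g^{-1}\|_{\op})$. This function is continuous and non-negative, its sublevel sets are compact, and $N(e^{\tau H}g)\le N(g)+|\tau|\,\|H\|_{\op}$.

Regard $\Phi$ as a continuous function of $(g,h)$, through the action on the given system. By Lemma~\ref{lemma: bounded}, the function $\Phi(g,h)+\eps N(g)+\eps N(h)$ attains its minimum, say at $(g_0,h_0)$. For a unit vector $y$ and $H=yy^*$, minimality gives
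\[
 \Phi(e^{\tau H}g_0,h_0)\ge\Phi(g_0,h_0)-\eps|\tau|\qquad\text{for all real }\tau .
\]
So the derivative at $\tau=0$ has absolute value at most $\eps$. By Lemma~\ref{lemma: derivative}, the system translated by $(g_0,h_0)$ satisfies $|y^*(R-D)y|\le\eps/2$ for every unit vector $y$. Hence $R\preceq D+\eps I$. Varying $h_0$ gives $R'\preceq D'+\eps I$.
\end{proof}

We will use balancedness through the following consequence.

\begin{obser}\label{obs: harmonic}
A $(p,\eps)$-balanced system satisfies
\[
 \sum_{i,m}\frac{s_{im}}{d(y_{im})+\eps}\le b,\qquad \sum_{i,m}\frac{s_{im}}{d'(z_{im})+\eps}\le c .
\]
Indeed, put $E=D+\eps I$. For a unit vector $y$, the Cauchy--Schwarz inequality gives $(y^*Ey)^{-1}\le y^*E^{-1}y$. So the first sum is at most $\trace(RE^{-1})\le\trace(EE^{-1})=b$. The second sum is treated in the same way.
\end{obser}

\section{The degrees of singular vectors}

In this section we fix a diagonal system and an index $i$, and we write $B=B_i$ as in \eqref{eq: svd}, with $\sigma_2=0$ if $\rho=1$. We prove two analogues of the inequality for the ends of an edge, and then combine them.

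We first need a standard monotonicity property of orthogonal projections.

\begin{lemma}\label{lemma: monotone}
Let $\Pi=\mathrm{diag}(\pi_1,\dots,\pi_N)$ and $W=\mathrm{diag}(w_1,\dots,w_N)$, where both sequences are real and non-increasing. For every subspace $U\subseteq\bbC^N$,
\[
 \trace(\Pi P_U)\le\trace(\Pi P_{e^WU}).
\]
\end{lemma}
\begin{proof}
We may assume $U\neq0$. Let the columns of $M_0$ be a basis of $U$ and put $M=e^{\tau W}M_0$. The projection onto $e^{\tau W}U$ is $P=M(M^*M)^{-1}M^*$, and
\[
 \frac{dP}{d\tau}=WP+PW-2PWP .
\]
Since $P_{\mu\mu}=\sum_\nu|P_{\mu\nu}|^2$, we obtain
\[
 \frac{d}{d\tau}\trace(\Pi P)=2\sum_{\mu,\nu}\pi_\mu(w_\mu-w_\nu)|P_{\mu\nu}|^2=\sum_{\mu,\nu}(\pi_\mu-\pi_\nu)(w_\mu-w_\nu)|P_{\mu\nu}|^2\ge0 .
\]
Integrate from $\tau=0$ to $\tau=1$.
\end{proof}

Let $\calA_0\subseteq\calA$ be the hyperplane spanned by the $A_k$ with $k\ne i$. Choose the orthonormal basis of $\calA$ so that $\hat A_1,\dots,\hat A_{r-1}$ span $\calA_0$, and put $d_0(y)=\sum_{k<r}\|\hat A_ky\|^2$. Since the $y_m$ are orthonormal, for every $t\le\rho$ we have
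\begin{equation}\label{eq: one more}
 \sum_{m\le t}d(y_m)=\sum_{m\le t}d_0(y_m)+\sum_{m\le t}\|\hat A_ry_m\|^2\le\sum_{m\le t}d_0(y_m)+1 .
\end{equation}

Let $\calC^\dagger=\{C^*:C\in\calC\}$. This is a linear space of $a\times c$ matrices with orthonormal basis $(\hat C_k^*)$. Define linear maps
\begin{align*}
 F&:\calA_0\to(\bbC^a)^{\oplus\rho}, & F(A)&=(Ay_1,\dots,Ay_\rho),\\
 F'&:\calC^\dagger\to(\bbC^a)^{\oplus\rho}, & F'(C^*)&=(C^*z_1,\dots,C^*z_\rho).
\end{align*}
Both have operator norm at most $1$. By \eqref{eq: diagonal},
\begin{equation}\label{eq: orthogonal}
 \sum_m\sigma_m\,(C^*z_m)^*(Ay_m)=\trace(ABC)=0\qquad\text{for all }A\in\calA_0,\ C\in\calC .
\end{equation}

\begin{lemma}\label{lemma: partial sums}
For every $t=1,\dots,\rho$, we have $\sum_{m\le t}\big(d(y_m)+d'(z_m)\big)\le at+1$.
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the images of $F$ and $F'$. Let $\Pi$ be the projection of $(\bbC^a)^{\oplus\rho}$ onto its first $t$ summands, and let $W$ act on the $m$-th summand by the scalar $\log\sigma_m$. By \eqref{eq: orthogonal}, the spaces $e^WU$ and $U'$ are orthogonal, so $P_{e^WU}+P_{U'}\preceq I$.

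The maps $F$ and $F'$ are contractions, so $FF^*\preceq P_U$ and $F'F'^*\preceq P_{U'}$. Using Lemma~\ref{lemma: monotone}, we get
\begin{align*}
 \sum_{m\le t}\big(d_0(y_m)+d'(z_m)\big)&=\trace(\Pi FF^*)+\trace(\Pi F'F'^*)\\
 &\le\trace(\Pi P_U)+\trace(\Pi P_{U'})\\
 &\le\trace\big(\Pi(P_{e^WU}+P_{U'})\big)\le\trace\Pi=at .
\end{align*}
Now apply \eqref{eq: one more}.
\end{proof}

Degrees need not be integers. However, when $B$ is close to a matrix of rank one, the bound for $t=1$ almost splits into two integer bounds.

\begin{lemma}\label{lemma: integrality}
Let $\eps>0$ and suppose $\sigma_2<(\eps/a)\sigma_1$. Then there is an integer $h$ with $1\le h\le a+1$ such that
\[
 d(y_1)\le h+\eps,\qquad d'(z_1)\le a+1-h+\eps .
\]
\end{lemma}
\begin{proof}
Let $F_1,F_1'$ be the first components of $F,F'$. By \eqref{eq: orthogonal} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: almost orthogonal}
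 |F_1'(C^*)^*\,F_1(A)|\le\frac{\sigma_2}{\sigma_1}\|A\|\|C\|\qquad\text{for all }A\in\calA_0,\ C\in\calC .
\end{equation}
Let $X\subseteq\bbC^a$ be the sum of the eigenspaces of $F_1F_1^*$ with eigenvalue at least $\eps/a$, and define $X'$ from $F_1'$ in the same way. Each unit vector of $X$ has the form $F_1(A)$ with $\|A\|^2\le a/\eps$, and likewise for $X'$. By \eqref{eq: almost orthogonal}, a unit vector in $X\cap X'$ would give $1\le(\sigma_2/\sigma_1)(a/\eps)<1$. Hence $\dim X+\dim X'\le a$.

The eigenvalues of $F_1F_1^*$ are at most $1$, so $d_0(y_1)=\trace(F_1F_1^*)\le\dim X+\eps$. Similarly $d'(z_1)\le\dim X'+\eps$. By \eqref{eq: one more}, the integer $h=\dim X+1$ has the required properties.
\end{proof}

We now choose $p$ so small that $s_1$ and $s_2$ are nearly equal whenever Lemma~\ref{lemma: integrality} does not apply.

\begin{prop}\label{prop: local}
Let $1\le j\le a-1$, and put $\alpha=j(j+1)$ and $\beta=(a-j)(a-j+1)$. Let $0<\eps\le1/(20a)$, and let $p>0$ satisfy $(\eps/a)^p\ge1-\eps$. Then, with the weights \eqref{eq: weights},
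\[
 \sum_{m=1}^\rho s_m\left(\frac{\alpha}{d(y_m)+\eps}+\frac{\beta}{d'(z_m)+\eps}\right)\ge(1-2\eps)(a+1).
\]
\end{prop}
\begin{proof}
Denote the expression in parentheses by $f_m$, and put $S_t=\sum_{m\le t}\big(f_m-(a+1)\big)$.

We first show that $S_t\ge0$ for $t\ge2$. For $x>0$ we have $\alpha/x\ge2\sqrt\alpha-x$ and $\beta/x\ge2\sqrt\beta-x$. Moreover $\sqrt{k(k+1)}\ge k+2/5$ for $k\ge1$, so $\sqrt\alpha+\sqrt\beta\ge a+4/5$. Therefore
\[
 f_m\ge2a+\tfrac85-2\eps-d(y_m)-d'(z_m).
\]
Lemma~\ref{lemma: partial sums} gives $S_t\ge t(3/5-2\eps)-1\ge t/2-1$, which is non-negative for $t\ge2$.

Put $s_{\rho+1}=0$. Summation by parts gives
\[
 \sum_ms_mf_m-(a+1)=\sum_{t=1}^\rho(s_t-s_{t+1})S_t\ge(s_1-s_2)S_1 .
\]
It remains to prove that $(s_1-s_2)S_1\ge-2\eps(a+1)$.

Suppose $\sigma_2\ge(\eps/a)\sigma_1$. By the choice of $p$, we have $s_2\ge(1-\eps)s_1$, so $0\le s_1-s_2\le\eps$. Since $S_1\ge-(a+1)$, the claim follows.

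Suppose $\sigma_2<(\eps/a)\sigma_1$. As $0\le s_1-s_2\le1$, it suffices to show $f_1\ge(1-2\eps)(a+1)$. Take $h$ from Lemma~\ref{lemma: integrality} and put $h'=a+1-h$. Then
\[
 f_1\ge\frac{\alpha}{h+2\eps}+\frac{\beta}{h'+2\eps}.
\]
If $h'=0$, the right side is at least $1/\eps\ge a+1$. Otherwise $h$ and $h'$ are positive integers. From $(h-j)(h-j-1)\ge0$ we get $\alpha/h\ge2j+1-h$, and similarly $\beta/h'\ge2(a-j)+1-h'$. Thus $\alpha/h+\beta/h'\ge a+1$, and
\[
 f_1\ge\frac{a+1}{1+2\eps}\ge(1-2\eps)(a+1). \qedhere
\]
\end{proof}

\section{The upper bound for the subrank}

We now add up the inequalities of Section 3 over the members of a balanced system. Recall the linear forms $L_j$ from \eqref{eq: L}.

\begin{thm}\label{thm: upper}
For all $a,b,c\ge1$ and every $j=0,\dots,a$, we have $\Q(a,b,c)\le L_j(b,c)$.
\end{thm}
\begin{proof}
Let $r=\Q(a,b,c)$. We have $L_0(b,c)=ac$ and $L_a(b,c)=ab$, so these two cases follow from the linear independence of the $C_i$ and of the $A_i$.

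Let $1\le j\le a-1$, and take $\alpha,\beta,\eps,p$ as in Proposition~\ref{prop: local}. Note that $p$ can be chosen in terms of $a$ and $\eps$ only. By Proposition~\ref{prop: balanced}, there is a $(p,\eps)$-balanced diagonal system of size $r$. Apply Proposition~\ref{prop: local} to each $B_i$ in this system, add the results, and use Observation~\ref{obs: harmonic}:
\[
 (1-2\eps)(a+1)\,r\le\alpha\sum_{i,m}\frac{s_{im}}{d(y_{im})+\eps}+\beta\sum_{i,m}\frac{s_{im}}{d'(z_{im})+\eps}\le\alpha b+\beta c .
\]
Letting $\eps$ tend to $0$ gives $r\le L_j(b,c)$.
\end{proof}

When $b=c$, the minimum of the $L_j$ is attained at $j=\lfloor a/2\rfloor$. For matrix units, the resulting bound \eqref{eq: ann} is the one of \cite{FHS}.

\begin{cor}\label{cor: square}
For all $a,n\ge1$,
\begin{equation}\label{eq: ann}
 \Q(a,n,n)\le L(a,n,n)=\begin{cases}\dfrac{a+1}{2}\,n&\text{if $a$ is odd},\\[2ex] \dfrac{a(a+2)}{2(a+1)}\,n&\text{if $a$ is even}.\end{cases}
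\end{equation}
In particular $\Q(n,n,n)\le n(n+1)/2$, and $\Q(n,n,n)<\uQ(n,n,n)$ for every $n\ge2$.
\end{cor}
\begin{proof}
Substitute $j=\lfloor a/2\rfloor$ in Theorem~\ref{thm: upper}. The second claim follows because $a(a+2)<(a+1)^2$. For the last claim, compare with \eqref{eq: border}. If $n\ge3$, then $n(n+1)/2<3n^2/4$. If $n=2$, then \eqref{eq: ann} gives $8/3<3$.
\end{proof}

\begin{obser}
Theorem~\ref{thm: upper} holds over every field of characteristic zero, because the entries of a diagonal system generate a field that embeds in $\bbC$. We do not know whether it holds in every positive characteristic.
\end{obser}

\section{The subrank of $\langle a,b,c\rangle$}

In this section we show that Theorem~\ref{thm: upper} is sharp up to a constant depending only on $a$. The constructions use matrix units. The building blocks are bipartite Kneser graphs; the use of Kneser graphs for this purpose is taken from \cite{FHS}.

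\begin{obser}\label{obs: triples}
Let $X,Y,Z$ be sets of sizes $a,b,c$, and let $(x_i,y_i,z_i)$, $1\le i\le r$, be distinct elements of $X\times Y\times Z$. Call the pairs $(x_i,y_i)$, $(y_i,z_i)$ and $(z_i,x_i)$ edges. Suppose that each edge comes from only one triple, and that every triangle formed by edges is one of the given triples. Then the matrix units
\[
 A_i=e_{x_iy_i},\qquad B_i=e_{y_iz_i},\qquad C_i=e_{z_ix_i}
\]
form a diagonal system. Indeed, $\trace(A_iB_kC_\ell)$ is $1$ if the three corresponding edges form a triangle and $0$ otherwise.
\end{obser}

\begin{obser}\label{obs: superadditive}
We have $\Q(a,b+b',c+c')\ge\Q(a,b,c)+\Q(a,b',c')$. To see this, embed two diagonal systems as
\[
 \begin{pmatrix}A_i&0\end{pmatrix},\ \begin{pmatrix}B_i&0\\0&0\end{pmatrix},\ \begin{pmatrix}C_i\\0\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}0&A'_k\end{pmatrix},\ \begin{pmatrix}0&0\\0&B'_k\end{pmatrix},\ \begin{pmatrix}0\\C'_k\end{pmatrix}.
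\]
A product $ABC$ that involves both systems is zero. We allow $b$ or $c$ to be $0$, in which case $\Q(a,b,c)=0$.
\end{obser}

For $j=0,\dots,a+1$, define
\[
 v_j:=\left(\binom aj,\binom a{j-1}\right),\qquad r_j:=j\binom aj=(a-j+1)\binom a{j-1}.
\]
In particular $v_0=(1,0)$, $v_{a+1}=(0,1)$ and $r_0=r_{a+1}=0$.

\begin{lemma}\label{lemma: kneser}
For $j=0,\dots,a+1$ we have $\Q(a,v_j)\ge r_j$. For $j=0,\dots,a$ we have $L_j(v_j)=r_j$ and $L_j(v_{j+1})=r_{j+1}$.
\end{lemma}
\begin{proof}
The first claim is trivial for $j=0$ and $j=a+1$. For $1\le j\le a$, let $X=\{1,\dots,a\}$, and let $Y$ and $Z$ consist of the subsets of $X$ of sizes $j$ and $j-1$. Consider the $r_j$ triples $(x,S,S\setminus\{x\})$ with $x\in S\in Y$. Any two entries of such a triple determine the third. If $(x,S,S')$ is a triangle, then $x\in S$, $S'\subseteq S$ and $x\notin S'$, so $S'=S\setminus\{x\}$. Observation~\ref{obs: triples} applies.

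For the second claim, the two expressions for $r_j$ and for $r_{j+1}$ give
\[
 (a+1)L_j(v_j)=(j+1)r_j+(a-j)r_j,\qquad (a+1)L_j(v_{j+1})=j\,r_{j+1}+(a-j+1)r_{j+1}. \qedhere
\]
\end{proof}

\begin{thm}\label{thm: main}
For all $a,b,c\ge1$,
\[
 L(a,b,c)-a\,2^{a-1}\le\Q(a,b,c)\le L(a,b,c).
\]
If $(b,c)=\lambda v_j+\mu v_{j+1}$ with $0\le j\le a$ and non-negative integers $\lambda,\mu$, then
\[
 \Q(a,b,c)=L(a,b,c)=\lambda r_j+\mu r_{j+1}.
\]
\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{thm: upper}. The slope of $v_j$ is $j/(a-j+1)$, which increases from $0$ to $\infty$ as $j$ goes from $0$ to $a+1$. So any pair $(b,c)$ can be written as $\lambda v_j+\mu v_{j+1}$ for some $0\le j\le a$ and real $\lambda,\mu\ge0$. By Lemma~\ref{lemma: kneser} and Observation~\ref{obs: superadditive},
\[
 \lfloor\lambda\rfloor r_j+\lfloor\mu\rfloor r_{j+1}\le\Q(a,b,c)\le L(a,b,c)\le L_j(b,c)=\lambda r_j+\mu r_{j+1}.
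\]
The two ends agree when $\lambda$ and $\mu$ are integers. In general they differ by at most $r_j+r_{j+1}=a\binom aj\le a\,2^{a-1}$.
\end{proof}

\textsc{Examples}

We finish with several families in which the answer can be made explicit.

\subsection*{Case $\mathbf{a=2}$} For all $b,c\ge1$,
\[
 \Q(2,b,c)=\min\left\{2b,\ 2c,\ \left\lfloor\tfrac23(b+c)\right\rfloor\right\}.
\]
The upper bound is Theorem~\ref{thm: upper}. Here $v_1=(2,1)$, $v_2=(1,2)$ and $r_1=r_2=2$. If $b\ge2c$, use $c$ copies of $v_1$, and if $c\ge2b$, use $b$ copies of $v_2$.

Otherwise $2b-c$ and $2c-b$ are positive and have the same residue $e\in\{0,1,2\}$ modulo $3$. Then
\[
 (b,c)=\tfrac13(2b-c-e)\,v_1+\tfrac13(2c-b-e)\,v_2+e\,(1,1)
\]
with non-negative integer coefficients. Since $\Q(2,1,1)\ge1$, Observation~\ref{obs: superadditive} gives a diagonal system of size $\frac13(2(b+c)-e)=\lfloor\frac23(b+c)\rfloor$.

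\subsection*{Case $\mathbf{b=c}$} If $a=2j-1$ is odd, both coordinates of $v_j$ equal $\binom aj$. Hence
\[
 \Q(a,n,n)=\frac{a+1}{2}\,n\qquad\text{whenever $\binom a{(a+1)/2}$ divides $n$.}
\]
For $a\le n$, formula \eqref{eq: border} gives $\uQ(a,n,n)=an-\lfloor a^2/4\rfloor$. By Theorem~\ref{thm: main} and \eqref{eq: ann}, the ratio $\uQ(a,n,n)/\Q(a,n,n)$ tends to $2$ when $a$ and $n/2^a$ both tend to infinity.

\subsection*{Case $\mathbf{a=b=c}$} The first values are the following:
\[
\begin{array}{c|cccc}
 n&1&2&3&4\\ \hline
 \Q(n,n,n)&1&2&6&9\\
 \uQ(n,n,n)&1&3&7&12
\end{array}
\]
The values for $n\le3$ follow from the two previous cases; the one for $n=2$ is due to \cite{Bur}. For $n=4$, formula \eqref{eq: ann} gives $\Q(4,4,4)\le48/5<10$.

For the lower bound, let $X$, $Y$ and $Z$ be copies of $\bbZ_3\cup\{\infty\}$, and take the nine triples
\[
 (\infty,k,k),\qquad(k,\infty,k),\qquad(k,k+1,\infty),\qquad k\in\bbZ_3 .
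\]
Each edge comes from one triple, and no edge joins two copies of $\infty$. A triangle with exactly one entry $\infty$ is determined by the edge between its finite entries, and it appears in the list. A triangle $(x,y,z)$ with no entry $\infty$ would satisfy $y=x+1$, $z=y$ and $x=z$, which is impossible. Observation~\ref{obs: triples} gives $\Q(4,4,4)\ge9$.

For large $n$ the lower bound of Theorem~\ref{thm: main} says nothing in the square case. Together with \cite{RS}, Corollary~\ref{cor: square} gives
\[
 n^{2-o(1)}\le\Q(n,n,n)\le\tfrac12n(n+1).
\]
Diagonal systems of matrix units have size $o(n^2)$ by \cite{RS}. We have not been able to prove this for arbitrary matrices.

\end{document}
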